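\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\B}{\operatorname{B}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cb}{\lceil\beta\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Minimax Optimality of Least Squares Under Covariate Shift,\\ Within and Beyond the Donsker Regime}
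\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unweighted least squares over a H\"older ball of smoothness $\beta>0$ in dimension $d$, fitted to pooled source and target samples. When $d<2\cb$, we prove that it attains the minimax rate at every point and under every test distribution, with no logarithmic loss. The designs need only be locally doubling on a convex, possibly unbounded, domain, and the regression function must lie in a slightly smaller ball. A result of this kind was known for univariate Lipschitz functions, up to a logarithm. Our range contains all Donsker cases $d<2\beta$ and goes beyond them. In dimension one it contains every $\beta>0$, which improves on the Birg\'e--Massart rate even without shift. For integer $\beta$ we show that least squares is polynomially suboptimal once $d>2\beta$. Counterexamples show that neither the doubling condition nor the smaller ball can be dispensed with.
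\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{keywords:} Covariate Shift, Least Squares, Local Rates, Minimax, Non-Donsker Classes.}
\endgroup

\section{Introduction}

Predictive models are often trained on one population and used on another. Under \textit{covariate shift}, the two populations share a regression function but have different covariate distributions, a source $\P$ and a target $\Q$. Given $n$ source and $m$ target observations, the simplest course is to ignore the shift, pool the data and minimise the empirical risk. This paper asks whether anything is lost by doing so.

In regular, well-specified parametric models nothing is lost \cite{Shi,Ge}. In infinite dimensions the answer can be different: least squares over the ball of a reproducing kernel Hilbert space can be polynomially suboptimal \cite{MPW}. The minimax theory for H\"older classes has relied on local averaging, with the amount of smoothing tuned to the source-target pair \cite{KM,PMW,ZY}. In particular, Zamolodtchikov \cite{Z} treats $\beta\le1$ and unbounded supports with a nearest-neighbour rule driven by two density estimates. Its rates can be multiplicative in $n$ and $m$, and faster than those of either sample alone.

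Much less is known about empirical risk minimisation. Its classical theory \cite{NPT,vdG} controls an average of the error over the training design, and this says little about a target concentrated where training data are scarce. One needs rates at individual points. Schmidt-Hieber and Zamolodtchikov \cite{SHZ} obtained them for Lipschitz functions on $[0,1]$, in a weighted uniform norm and hence with a logarithmic factor, and suggested that the phenomenon should extend to other classes. To our knowledge, optimal pointwise or uniform rates for least squares over a H\"older ball have not been proved for any other pair $(\beta,d)$, even for a uniform design.

We prove such rates whenever
\[
d<2\cb .
\]
In this range one estimator, which uses no weights, no bandwidth and no knowledge of $\P$ or $\Q$, is minimax optimal up to a constant for each individual locally doubling pair and for all $n,m$.

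The ceiling in this condition is the second finding of the paper. Entropy methods give optimal $L^2$ rates for least squares only in the \textit{Donsker regime} $d<2\beta$. For $d>2\beta$ they give $n^{-\beta/(2d)}$, and Birg\'e and Massart \cite{BM} showed that this is essentially sharp for a specially constructed subset of a univariate H\"older ball. For the ball itself, and regression functions in its interior, we show that this rate is sharp if $\beta$ is an integer and is polynomially too pessimistic otherwise.

\medskip\noindent\textbf{Paper organisation.} Section \ref{sec.2} sets up the model. Section \ref{sec.3} contains the results and compares them with earlier work. Section \ref{sec.4} examines the assumptions. Proofs are given in the appendix.

\medskip\noindent\textbf{Notations.} $\B(x,r)$ is the closed Euclidean ball. $D^jf$ is the array of all $d^j$ partial derivatives of order $j$, and $|\cdot|$ is the Euclidean norm of a vector or array. The constants $c,C>0$ may change from line to line, and $\lesssim,\asymp$ denote inequalities up to such constants.

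\section{Preliminaries}\label{sec.2}

\noindent\textbf{Domain and H\"older ball.} Let $\Omega\subseteq\RR^d$ be closed and convex. We assume that, for some $\kappa>0$ and every $x\in\Omega$, the set $\Omega\cap\B(x,1)$ contains a ball of radius $\kappa$. Convex bodies, orthants and $\RR^d$ qualify. Write $\beta=k+\alpha$ with $k=\cb-1$ and $\alpha\in(0,1]$. For $f\in C^k(\Omega)$ put
\[
\Gamma_{xy}f:=D^kf(x)-D^kf(y),\qquad [f]:=\sup_{x\ne y}\frac{|\Gamma_{xy}f|}{|x-y|^\alpha},\qquad
\mH(L):=\{f:\|f\|_\infty\le L,\ [f]\le L\}.
\]

\noindent\textbf{Covariate shift.} We observe
\[
Y_i=f_*(X_i)+\eps_i,\qquad 1\le i\le n+m .
\]
The $X_i$ and $\eps_i$ are all independent, $\eps_i\sim\mathcal N(0,\sigma^2)$ with $\sigma>0$, and $X_i$ has law $\P$ for $i\le n$ and $\Q$ for $i>n$. Both laws are carried by $\Omega$, and one of $n,m$ may be zero. The design enters our bounds only through its intensity
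\[
\mu:=n\P+m\Q .
\]

\noindent\textbf{Estimator.} A least squares estimator (LSE) is any
\[
\wh f\in\operatorname*{arg\,min}_{f\in\mH(L)}\ \sum_{i=1}^{n+m}\big(Y_i-f(X_i)\big)^2 .
\]
Minimisers exist by the Arzel\`a--Ascoli theorem. Our probability bounds hold for all of them simultaneously, and expectations refer to any measurable choice. As in \cite{SHZ}, we assume that $f_*\in\mH((1-\delta)L)$ for a fixed $\delta\in(0,1)$.

\medskip\noindent\textbf{Regularity.} We require the following of the design.

\begin{definition}[Local doubling]
A measure $\mu$ on $\Omega$ is locally doubling with constant $\theta$ if
\begin{equation}\label{LD}
\mu\{\B(x,2r)\}\le\theta\,\mu\{\B(x,r)\}\qquad\text{for all }x\in\Omega,\ 0<r\le1/2.\tag{LD}
\end{equation}
\end{definition}

If $\P$ and $\Q$ satisfy \eqref{LD}, then so does $\mu$, with the same constant for all $n,m$. If $m=0$, nothing is required of $\Q$. Densities may vanish or blow up polynomially, may have Pareto or exponential tails, and need not exist. The local rate is described by the following function, versions of which appear in \cite{Gai,SHZ,ZY}.

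\begin{definition}[Spread function]
For $x\in\Omega$, $z\ge1$ and $\rho>0$, let
\[
t_{z,\rho}(x):=\sup\big\{r\in(0,1]: r^{\rho}\mu\{\B(x,r)\}\le z\big\}.
\]
We write $t_z:=t_{z,2\beta}$ and $t:=t_1$.
\end{definition}

The function $t_{z,\rho}$ is $1$-Lipschitz, and $(n+m)^{-1/\rho}\le t_{z,\rho}\le z^{1/\rho}t_{1,\rho}$. If $r=t_{z,\rho}(x)<1$, then $r^\rho\mu\{\B(x,r)\}\ge z$ by right-continuity.

\section{Main Results}\label{sec.3}

Unless stated otherwise, constants depend only on $d,\beta,L,\sigma,\delta,\kappa,\theta$.

\subsection{Optimality of least squares under covariate shift}

\begin{theorem}[Upper bound]\label{th.upper}
Let $d<2\cb$, let $\mu$ satisfy \eqref{LD}, and let $f_*\in\mH((1-\delta)L)$. For every $x_0\in\Omega$ and $z\ge1$, with probability at least $1-e^{-z}$,
\[
\big|D^j\wh f(x)-D^jf_*(x)\big|\le C\big(t_z(x_0)+|x-x_0|\big)^{\beta-j}\qquad\text{for all }x\in\Omega,\ 0\le j\le k .
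\]
In particular, $\E[(\wh f(x)-f_*(x))^2]\le C\,t(x)^{2\beta}$ for every $x\in\Omega$.
\end{theorem}

\begin{corollary}[Uniform rates]\label{cor.uniform}
Under the same assumptions, with probability at least $1-(n+m)e^{-z}$, we have $|D^j\wh f(x)-D^jf_*(x)|\le Ct_z(x)^{\beta-j}$ for all $x\in\Omega$ and $0\le j\le k$.
\end{corollary}

For $n$ uniform points in a cube and $z=2\log n$, this is the rate $(\log n/n)^{(\beta-j)/(2\beta+d)}$, which is optimal in the uniform norm \cite{Stone}. The matching lower bound for Theorem \ref{th.upper} is a standard application of Assouad's method.

\begin{proposition}[Lower bound]\label{prop.lower}
For all $d,\beta,\mu$ and every probability measure $\Pi$ on $\Omega$,
\[
\inf_{\wt f}\ \sup_{f_*\in\mH((1-\delta)L)}\E\|\wt f-f_*\|_{L^2(\Pi)}^2\ge c\int t^{2\beta}\,d\Pi ,
\]
where the estimator $\wt f$ may depend on $\P$, $\Q$ and $\Pi$.
\end{proposition}

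Integrating the last bound of Theorem \ref{th.upper} now answers the question of the introduction.

\begin{corollary}[Optimality for each pair]\label{cor.opt}
Let $d<2\cb$ and let $\mu$ satisfy \eqref{LD}. For every probability measure $\Pi$ on $\Omega$, and in particular for $\Pi=\Q$,
\[
\sup_{f_*}\E\|\wh f-f_*\|_{L^2(\Pi)}^2\ \asymp\ \inf_{\wt f}\sup_{f_*}\E\|\wt f-f_*\|_{L^2(\Pi)}^2\ \asymp\ \int t^{2\beta}\,d\Pi ,
\]
where the suprema are over $\mH((1-\delta)L)$.
\end{corollary}

Thus no procedure, including importance weighting with a known density ratio, improves on pooled least squares by more than a constant factor in worst-case risk. The next result covers the remaining dimensions.

\begin{theorem}[Higher dimensions]\label{th.high}
\leavevmode
\begin{enumerate}
\item[$(i)$] Let $d,\beta$ be arbitrary, and let $\rho\ge2\beta$ satisfy $\rho>\beta d/\cb$. Under the other assumptions of Theorem \ref{th.upper}, its conclusions hold with $t_{z,\rho}$ and $t_{1,\rho}$ in place of $t_z$ and $t$, and with $C$ depending also on $\rho$. Consequently,
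\[
\E\|\wh f-f_*\|^2_{L^2(\Pi)}\le C\Big(\int t^{2\beta}\,d\Pi\Big)^{2\beta/\rho}.
\]
\item[$(ii)$] Let $\beta$ be an integer, $d>2\beta$, $L=\sigma=1$ and $m=0$, and let $\P$ be uniform on $\Omega=[0,1]^d$. There are $\delta,c>0$ such that, for all large $n$, some $f_*\in\mH(1-\delta)$ satisfies
\[
\PP\big\{\|\wh f-f_*\|_{L^2(\P)}\ge c\,n^{-\beta/(2d)}\big\}\ge1/2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Analysis of the rates}

The role of the dimension is easiest to read for $n$ uniform points in a cube. The table lists exponents $e$ in error bounds of order $n^{-e}$. The minimax exponent is $\beta/(2\beta+d)$.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
range & entropy bound, in $L^2$ & this paper, at every point\\\hline
$d<2\beta$ & $\frac{\beta}{2\beta+d}$ & $\frac{\beta}{2\beta+d}$\\
$2\beta\le d<2\cb$ & $\frac{\beta}{2d}$ & $\frac{\beta}{2\beta+d}$\\
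$d\ge2\cb$ & $\frac{\beta}{2d}$ & any $e<\frac{\beta\cb}{d(\beta+\cb)}$
\end{tabular}
\end{center}

At $d=2\beta$ the entropy bound has an additional logarithm. In the first row, interpolating the $L^2$ bound gives only the pointwise exponent $2\beta^2/(2\beta+d)^2$. In the second row the $L^2$ rate itself improves. For example, when $d=1$ and $\beta=1/4$, it goes from $n^{-1/8}$ to $n^{-1/6}$.

At $d=2\cb$ one may take $\rho$ arbitrarily close to $2\beta$, so the LSE loses at most an arbitrarily small power of the minimax risk. For integer $\beta$ the classification of exponents is therefore complete: least squares has the minimax exponent, for every $\delta$ and all locally doubling pairs, if and only if $d\le2\beta$.

\subsection{Heuristics, related works and examples}

\noindent\textbf{Heuristics.} Two mechanisms drive the proof. The first is localisation. Let $u=\wh f-f_*$, and let $\chi>0$ be a weight that varies slowly on the scale $|u|^{1/\beta}$. Moving $\wh f$ in the direction $-\chi u$ gains room in the H\"older constraint, because $f_*$ is interior, and this room pays for the derivatives of $\chi$. Optimality then gives a weighted basic inequality, $\sum\chi u^2\le\sum\chi u\eps$, with sums over the sample. We centre $\chi$ where the error is largest relative to the claimed rate. This suffices when $d<2\beta$.

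When $d>2\beta$, the right-hand side is too large, because $\wh f$ fits the noise at the finest scales. The second mechanism is to compare $\wh f$ with a function that is close to $f_*$ and \emph{overfits almost equally well}. Rescale a neighbourhood with $N$ design points to unit size. A symmetry argument shows that restricting the amplitude to $\ell^\beta$ lowers the largest correlation with the noise by only about $\sqrt N\ell^{\beta-d/2}$. This restriction frees the H\"older constraint at scales above $\ell$. A smooth correction uses only a fraction $\ell^{\cb-\beta}$ of the constraint at scale $\ell$. The total cost is thus about $\sqrt N\sum_\ell\ell^{\cb-d/2}$, summed over dyadic $\ell\le1$, and the sum converges when $d<2\cb$.

\medskip\noindent\textbf{Related work.} The closest result is \cite[Theorem 4]{SHZ}, the counterpart of Corollary \ref{cor.uniform} for $\beta=d=1$. It imposes doubling only on a shrinking range of scales and needs no bound on $\|f\|_\infty$. We take from that paper the interior assumption, the use of doubling, and the strategy of refuting a large local error by perturbing the LSE. Our perturbation is different. Geometrically decaying weights are a classical tool for uniform bounds on linear least squares projections \cite{DDW}. The use of concentration for projections onto convex sets follows \cite{Cha,KPR}; the latter paper shows that suboptimality of least squares must come from its bias.

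Least squares is known to be nearly optimal for some non-Donsker shape constraints, such as multivariate isotonic regression \cite{HWCS}. There, however, the minimax rate is itself as slow as the entropy bound. The proof of Theorem \ref{th.high}$(ii)$ compares local and global Gaussian widths, in the spirit of the lower bounds for convex regression in \cite{KGGS}.

\medskip\noindent\textbf{Examples.} Put $r_\beta:=2\beta/(2\beta+d)$.

\begin{example}[Transfer functions]\label{ex.transfer}
Let $d<2\cb$. Suppose that $\P$ and $\Q$ have support $\Omega$, with densities $p,q$ satisfying the local mass condition of \cite{Z}: $\P\{\B(x,r)\}\asymp p(x)r^d$ and $\Q\{\B(x,r)\}\asymp q(x)r^d$ for $x\in\Omega$ and $r\le1$. This includes Pareto and exponential pairs. Then the worst-case $L^2(\Q)$ risk of the LSE and the minimax risk are both of order
\[
\int 1\wedge(np+mq)^{-r_\beta}\,d\Q .
\]
Let $\mT(\P,\Q,\gamma)=\int p^{-\gamma}d\Q$ be the transfer function. If $\gamma,s\ge0$, $a\in[0,1]$ and $\gamma a+s(1-a)\le r_\beta$, the integral is at most
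\[
\mT(\P,\Q,\gamma)^a\,\mT(\Q,\Q,s)^{1-a}\,n^{-\gamma a}m^{-s(1-a)} .
\]
\end{example}

The choices $a\in\{0,1\}$ give the wedge rate of \cite{Z}, and $a=(r_\beta-s)/(\gamma-s)$ gives the accelerated rate, both without logarithms. Corollary \ref{cor.opt} also applies, for every $\beta>0$, to the power-law sources and uniform target on $[0,1]$ studied in \cite{ZY}. In these settings, pooling alone produces the multiplicative rates.

\section{Interior point, doubling, and noise}\label{sec.4}

The counterexamples in this section have $L=\sigma=1$, and both lie in the Donsker regime.

\subsection{The interior point assumption}

If a bound on the norm of $f_*$ is known, the assumption is met by fitting over a larger ball. This enlargement is necessary.

\begin{proposition}\label{prop.slack}
Let $\Omega=[0,1]$, $\beta\in(1/2,1)$ and $m=0$. Let $\P$ have density $ax^{a-1}$ with $a\in(0,1]$, and let $f_*(x)=x^\beta-1/2\in\mH(1)$. Put $b_0:=2\beta(\beta+1)/(2\beta+1)^2<1/2$. For every $b\in(b_0,1/2)$,
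\[
\PP\big\{\wh f(0)-f_*(0)>n^{-b}\big\}\to1 .
\]
\end{proposition}

Here \eqref{LD} holds and $t(0)^\beta=n^{-\beta/(2\beta+a)}$. For small $a$, Theorem \ref{th.upper} therefore fails by a power of $n$ when $\delta=0$.

\subsection{Local doubling}

Without \eqref{LD}, correctly labelled source data can destroy consistency.

\begin{proposition}\label{prop.doubling}
Let $\beta=d=2$ and $\Omega=[0,1]^2$. Let $\P$ be uniform on $[0,1]\times\{0\}$, let $\Q$ be uniform on $\Omega$, and let $f_*(x)=(1-\delta)x_1x_2$. There are $\delta,c>0$ such that, if $m=o(n^{1/5})$, then $\PP\{\|\wh f-f_*\|_{L^2(\Q)}\ge c\}\ge1/2$ for all large $n$.
\end{proposition}

By Theorem \ref{th.upper}, the LSE based on the target sample alone has risk $O(m^{-2/3})$ in this example.

\subsection{Noise and remaining questions}

In the upper bounds, Gaussianity is used only in Proposition \ref{prop.width}. If $d<2\beta$, the variable $S$ defined there is at most $\sup_{\mK}\xi$, and Dudley's inequality gives the same tail bound for sub-Gaussian noise. The upper bounds then hold for such noise too. The proofs also apply unchanged to any number of sources, with $\mu$ the sum of the laws of the $X_i$.

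Two cases remain open. For non-integer $\beta$ and $d>2\cb$, we have no lower bound for the LSE beyond the minimax one. For $d=2\cb$, we do not know whether a subpolynomial loss occurs. Adaptation to unknown $\beta$ is not addressed here.

\appendix

\section{Preliminary Results}

Dividing the responses by $L$, we assume $L=1$. We fix $\rho\ge2\beta$ with $\rho>\beta d/\cb$ and let constants depend on it. Theorem \ref{th.upper} is the case $\rho=2\beta$. Throughout, $u:=\wh f-f_*$, so $\|u\|_\infty\le2$ and $[u]\le2$.

\subsection{Interpolation, doubling and coverings}

\begin{lemma}\label{lem.interp}
Let $V$ be a closed convex set that lies in a ball of radius $\ell$ and contains a ball of radius $\kappa'\ell$. Let $\pi$ be the $L^2(V)$ projection onto polynomials of degree at most $k$. For $0\le j\le k$, with norms taken over $V$ and constants depending on $d,\beta,\kappa'$,
\[
\ell^j\|D^jg\|_\infty\lesssim\ell^{-d/2}\|\pi g\|_2+\ell^\beta[g]\lesssim\|g\|_\infty+\ell^\beta[g].
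\]
\end{lemma}

\begin{proof}
Let $p$ be the Taylor polynomial of $g$ of degree $k$ at a point of $V$. Then $\ell^j\|D^j(g-p)\|_\infty\lesssim\ell^\beta[g]$. Equivalence of norms on polynomials gives $\ell^j\|D^jp\|_\infty\lesssim\ell^{-d/2}\|p\|_2$. Finally, $\|p\|_2\le\|\pi g\|_2+\|g-p\|_2$.
\end{proof}

\begin{lemma}\label{lem.growth}
Under \eqref{LD}, $\mu\{\B(x,s)\}\le C(s/r)^Ce^{Cs}\mu\{\B(x,r)\}$ for all $x\in\Omega$ and $0<r\le s$.
\end{lemma}

\begin{proof}
For $s\le1$, iterate \eqref{LD}. If $x,y\in\Omega$ and $|x-y|\le1/2$, then $\mu\{\B(y,1/2)\}\le\theta\mu\{\B(x,1/2)\}$. For $s>1$, cover $\Omega\cap\B(x,s)$ by $Cs^d$ balls of radius $1/2$ centred in this set, and iterate the last inequality along segments. This gives $\mu\{\B(x,s)\}\le Ce^{Cs}\mu\{\B(x,1/2)\}$, and the claim follows.
\end{proof}

\noindent\textbf{Cells.} Let $R:\Omega\to(0,\infty)$ be bounded, bounded away from zero, and $\frac1{10}$-Lipschitz. Choose a maximal family of points $y_I\in\Omega$ such that the balls $\B(y_I,R_I/4)$ are disjoint, where $R_I:=R(y_I)$. The \textit{cells of $R$} are the sets
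\[
U_I:=\Omega\cap\B(y_I,3R_I).
\]
Two cells are \textit{adjacent} if they intersect. Fix a smooth $\phi:\RR^d\to[0,1]$ that equals $1$ on $\B(0,1)$ and is supported in the interior of $\B(0,2)$, and put $\phi_I(x):=\phi((x-y_I)/R_I)$. The following properties hold.
\begin{enumerate}
\item[(C1)] Every $x\in\Omega$ lies in some $\B(y_I,\frac23R_I)$.
\item[(C2)] On $U_I$ we have $0.7R_I\le R\le1.3R_I$. The radii of adjacent cells differ by a factor of at most $2$. Each cell is adjacent to at most $\Delta=\Delta(d)$ cells, itself included.
\item[(C3)] If $x\in U_I$ and $\ell\le1\wedge R_I$, then $U_I\cap\B(x,\ell)$ contains a ball of radius $\kappa\ell/2$.
\end{enumerate}
For (C1), maximality gives an $I$ with $|x-y_I|\le(R(x)+R_I)/4\le R_I/2+|x-y_I|/40$. Property (C2) follows from the Lipschitz condition and a comparison of volumes. For (C3), move $x$ towards $y_I$ by the distance $(\ell/2)\wedge|x-y_I|$ to a point $x'$. Then $\Omega\cap\B(x',\ell/2)\subseteq U_I\cap\B(x,\ell)$, and the former set contains a ball of radius $\kappa\ell/2$ by convexity of $\Omega$.

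\subsection{Overfitting with room to spare}

In this subsection $U\subseteq\B(0,3)$ is closed and convex, and $U\cap\B(x,\ell)$ contains a ball of radius $\kappa'\ell$ for all $x\in U$ and $\ell\le1$. Let $x_1,\dots,x_N\in U$ be arbitrary, and let $\xi_1,\dots,\xi_N$ be independent centred Gaussian variables with variances at most $\sigma^2$. For functions on $U$ and $a\in(0,1/2]$, define $\xi(g):=\sum_i\xi_ig(x_i)$ and
\begin{align*}
\mK&:=\{g:\|g\|_\infty\le1,\ [g]\le1\},\\
\mK_a&:=\big\{g:\|g\|_\infty\le a,\ \ |\Gamma_{xy}g|\le(\ell^\alpha-\ell/a)\vee a\ell^\alpha\text{ for all }x,y,\text{ where }\ell=|x-y|\big\}.
\end{align*}
Both sets are compact in the uniform norm, and $0\in\mK_a\subseteq\mK$.

We use Gaussian concentration \cite{Led} in the following form. An $A$-Lipschitz function of a standard Gaussian vector exceeds its mean, or its median, by more than $A\sqrt{2z}$ with probability at most $e^{-z}$.

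\begin{proposition}\label{prop.width}
Let $S:=\sup_{\mK}\xi-\sup_{\mK_a}\xi$. There is $C=C(d,\beta,\rho,\sigma,\kappa',a)$ such that
\[
\PP\big\{S>CN^{1-\beta/\rho}+C\sqrt{Nz}\big\}\le e^{-z}\qquad\text{for all }z>0 .
\]
\end{proposition}

For $2\beta<d<2\cb$ and evenly spread points, each supremum is of order $N^{1-\beta/d}$. The proposition says that their difference is only $O(\sqrt N)$.

\begin{proof}
We may assume $N\ge1$. The variable $S$ is a $2\sigma\sqrt N$-Lipschitz function of a standard Gaussian vector. It therefore suffices to show that $S\le CN^{1-\beta/\rho}$ with probability at least $1/2$.

\smallskip\noindent\textit{Step 1: penalised maximisers are small.} Put $\|g\|_\nu^2:=\sum_ig(x_i)^2+N\int_Ug^2$. For $j\ge0$ let
\[
\lambda_j:=\sqrt{(j+1)/N}\;2^{j(\beta+d/2)},\qquad v_j:=\max_{g\in\mK}\Big(\xi(g)-\frac{\lambda_j}2\|g\|_\nu^2\Big),
\]
and let $g_j$ be the unique maximiser. Since $\mK=-\mK$, it is an odd function of the vector $\xi$. If $g_j'$ corresponds to another vector $\xi'$, adding the two first-order conditions gives
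\[
\lambda_j\|g_j-g_j'\|_\nu^2\le\sum_i(\xi_i-\xi_i')(g_j-g_j')(x_i)\le|\xi-\xi'|\,\|g_j-g_j'\|_\nu .
\]
For each unit vector $\psi\in L^2(U)$, the variable $\int g_j\psi$ is thus centred and $(\lambda_j\sqrt N)^{-1}$-Lipschitz in $\xi$. Hence
\begin{equation}\label{eq.coef}
\PP\Big\{\Big|\int g_j\psi\Big|>A\,2^{-j(\beta+d/2)}\Big\}\le2\exp\Big(-\frac{A^2(j+1)}{2\sigma^2}\Big).
\end{equation}
Cover $U$ by at most $C2^{jd}$ sets $V=U\cap\B(x,2^{-j})$ with $x\in U$. Apply \eqref{eq.coef} to an orthonormal basis of the polynomials of degree at most $k$ in each $L^2(V)$. For $A$ large, the probabilities sum to at most $1/4$ over all $j$, $V$ and $\psi$. By Lemma \ref{lem.interp} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq.small}
\|g_j\|_\infty\le C_12^{-j\beta}\ \text{ and }\ \|D^kg_j\|_\infty\le C_12^{-j\alpha}\ \text{ for all }j\ge0,\qquad\sum_i|\xi_i|\le4\sigma N .
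\end{equation}
We work on this event.

\smallskip\noindent\textit{Step 2: they lose little correlation.} Let $e_j:=\lambda_jN2^{-2j\beta}=\sqrt{N(j+1)}\,2^{j(d/2-\beta)}$. As $\|g\|_\nu^2\le CN\|g\|_\infty^2$, we have $v_0\ge\sup_{\mK}\xi-Ce_0$. Using $g_{j-1}$ as a candidate in the $j$th problem, together with \eqref{eq.small}, gives $v_j\ge v_{j-1}-Ce_j$. Since $\xi(g_j)\ge v_j$,
\begin{equation}\label{eq.deficit}
\sup_{\mK}\xi-\xi(g_j)\le C\sum_{i\le j}e_i .
\end{equation}
Let $j_0$ be a large integer, fixed in Step 3, and let $J:=j_0+\lceil d^{-1}\log_2N\rceil$. By \eqref{eq.small}, $\xi(g_J)\le CN2^{-J\beta}\le Ce_J$. We may therefore redefine $g_J:=0$ and keep both \eqref{eq.small} and \eqref{eq.deficit}.

\smallskip\noindent\textit{Step 3: a mixture belongs to $\mK_a$.} Define probability weights $p_{j_0},\dots,p_J$ and a function $G$ by
\[
\sum_{i=j}^Jp_i=2^{-(j-j_0)(1-\alpha)}\quad(j_0\le j\le J),\qquad G:=\sum_{j=j_0}^Jp_jg_j .
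\]
If $\alpha=1$, then $G=0\in\mK_a$. Let $\alpha<1$. For $j_0$ large, $\|G\|_\infty\le C_12^{-j_0\beta}\le a$. Choose $B$ with $2C_1B^{-\alpha}\le a$. Given $x\ne y$, put $\ell=|x-y|$, and let $j_1$ be the smallest $j\in[j_0,J]$ such that $2^j\ell\ge B$ or $j=J$. Then $|\Gamma_{xy}g_j|\le a\ell^\alpha$ for $j\ge j_1$, while $|\Gamma_{xy}g_j|\le\ell^\alpha$ for all $j$.

If $j_1=j_0$, this gives $|\Gamma_{xy}G|\le a\ell^\alpha$. Otherwise $2^{j_1}\ell<2B$, and
\[
|\Gamma_{xy}G|\le\ell^\alpha\Big(1-\tfrac12\,2^{-(j_1-j_0)(1-\alpha)}\Big)\le\ell^\alpha-\frac12\Big(\frac{2^{j_0}}{2B}\Big)^{1-\alpha}\ell\le\ell^\alpha-\frac\ell a
\]
for $j_0$ large enough, independently of $N$. Thus $G\in\mK_a$.

\smallskip\noindent\textit{Step 4: conclusion.} By \eqref{eq.deficit} and the identity $\beta+1-\alpha=\cb$,
\[
S\le\sup_{\mK}\xi-\xi(G)\le C\sum_{i\le J}e_i2^{-i(1-\alpha)}=C\sqrt N\sum_{i\le J}\sqrt{i+1}\;2^{id(1/2-\beta/\rho)}\,2^{-i(\cb-\beta d/\rho)} .
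\]
We have $2^{Jd}\le CN$, $\beta/\rho\le1/2$ and $\cb>\beta d/\rho$. So the right-hand side is at most $CN^{1-\beta/\rho}$.
\end{proof}

\subsection{Local competitors}

Let $U_I$ be a cell and $\tau\in(0,1]$. A function $F\in C^k(U_I)$ is a \textit{$\tau$-competitor} if
\begin{equation}\label{eq.comp}
\sup_{U_I}|F-f_*|\le\tau R_I^\beta,\qquad|\Gamma_{xy}F|\le|x-y|^\alpha-\frac\delta{12}\,|x-y|\,R_I^{\alpha-1}\quad(x,y\in U_I).
\end{equation}
Let $N_I$ be the number of design points in $U_I$, and put $\xi_I(g):=\sum_i\eps_i\phi_I(X_i)g(X_i)$.

\begin{lemma}\label{lem.comp}
Let $R_0\ge1$ and $R_I\le R_0$. There is a random variable $S_I$ with the following two properties. For every realisation of the data there is a $\tau$-competitor $F_I$ such that
\[
\xi_I(f-F_I)\le R_I^\beta S_I\qquad\text{whenever }[f]\le1\text{ and }\sup_{U_I}|f-f_*|\le R_I^\beta .
\]
Conditionally on the design, $S_I\le CN_I^{1-\beta/\rho}+C\sqrt{N_Iz}$ with probability at least $1-e^{-z}$, for every $z>0$. Here $C$ depends also on $\tau$ and $R_0$.
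\end{lemma}

\begin{proof}
Rescale functions by $g\mapsto R_I^{-\beta}g(y_I+R_I\,\cdot)$, which preserves $[\cdot]$. By (C3), the rescaled cell $U$ satisfies the assumptions of Proposition \ref{prop.width} with $\kappa'=\kappa/(2R_0)$. We take $\xi_i=\eps_i\phi_I(X_i)$.

We first smooth $f_*$ without increasing its seminorm. Let $p$ be its Taylor polynomial of degree $k$ at $0$. The derivatives of $f_*-p$ up to order $k$ are bounded by a constant on $U$. Let $\varphi$ be a fixed smooth probability density, translated so that it is supported in a ball of radius $\kappa'$ inside $U$, and put
\[
\wt f(x):=p(x)+\int(f_*-p)\big((1-s)x+sw\big)\varphi(w)\,dw .
\]
Then $[\wt f]\le1-\delta$, and $\|\wt f-f_*\|_\infty\le Cs^{\beta\wedge1}\le\tau/2$ for a suitable constant $s\in(0,1)$. A change of variables moves the dependence on $x$ onto $\varphi$. It shows that $D^k\wt f$ is $K$-Lipschitz for some $K=K(d,\beta,\kappa',\tau)$.

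Set $a:=\min\{\tau/2,\ \delta/2,\ 1/(K+1)\}$, let $G$ maximise $\xi$ over $\mK_a$, and put $F:=\wt f+G$. With $\ell=|x-y|\le6$, we have $|\Gamma_{xy}\wt f|\le K\ell\wedge(1-\delta)\ell^\alpha$, and so
\begin{equation}\label{eq.room}
|\Gamma_{xy}\wt f|+|\Gamma_{xy}G|\le(\ell^\alpha-\ell)\vee(1-\delta/2)\ell^\alpha\le\ell^\alpha-\delta\ell/12 .
\end{equation}
Thus $F$ is a rescaled $\tau$-competitor. If $[f]\le1$ and $\|f-f_*\|_\infty\le1$, then \eqref{eq.room} also shows that $g:=(f-\wt f+G)/2$ belongs to $\mK$. Hence $\xi(f-F)=2\xi(g)-2\xi(G)\le2S$. Take $S_I:=2S$.
\end{proof}

\subsection{A weighted basic inequality}

The next lemma is deterministic. Its constant $\eta$ does not depend on an upper bound for $R$.

\begin{lemma}\label{lem.glue}
For every $A\ge1$ there is $\eta=\eta(A,d,\beta,\kappa,\delta)\in(0,2^{-\beta}]$ with the following property. Let $(U_I)$ be the cells of a function $R$, and assume that $|u|\le\eta R^\beta$ on $\Omega$. Let $F_I$ be $\tau$-competitors, where $\tau\le\eta$ and $\tau\sup R^\beta\le\delta$. Let $\omega_I\in[0,1]$ satisfy $\omega_{I'}\le A\omega_I$ for all adjacent cells. Then
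\begin{equation}\label{eq.basic}
\sum_I\omega_I\sum_i\phi_I(X_i)u(X_i)^2\le\sum_I\omega_I\Big(\tau^2R_I^{2\beta}N_I+2\xi_I(\wh f-F_I)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d,\beta,\kappa$. Put $w_I:=\wh f-F_I$, $\chi_I:=\omega_I\phi_I/\Delta$ and
\[
g:=\wh f-\sum_I\chi_Iw_I=\Big(1-\sum_I\chi_I\Big)\wh f+\sum_I\chi_IF_I .
\]
We claim that $g\in\mH(1)$. Since $\sum_I\chi_I\le1$ and $|F_I|\le1$, we have $|g|\le1$. It remains to bound $[g]$.

On $U_I$, both $u$ and $w_I$ have seminorm at most $2$ and are bounded by $C\ell_I^\beta$, where $\ell_I:=1\wedge\eta^{1/\beta}R_I$. Put $\eta':=\eta^{\alpha/\beta}$. By (C3) and Lemma \ref{lem.interp},
\begin{equation}\label{eq.der}
|D^ju|+|D^jw_I|\le C\ell_I^{\beta-j}\le C\eta'R_I^{\beta-j}\quad\text{on }U_I,\qquad0\le j\le k .
\end{equation}
Fix $x\ne y$ in $\Omega$ and let $\ell=|x-y|$.

\smallskip\noindent\textit{Case 1: $\ell>\frac14(R(x)\wedge R(y))$.} Then $R(x)\vee R(y)\le5\ell$. By \eqref{eq.der} and Leibniz's rule, $|D^k(g-f_*)|\le C\eta'R^\alpha$ on $\Omega$. So $|\Gamma_{xy}g|\le(1-\delta+C\eta')\ell^\alpha\le\ell^\alpha$ for small $\eta$.

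\smallskip\noindent\textit{Case 2: $\ell\le\frac14(R(x)\wedge R(y))$.} Let $\mathcal I$ be the set of $I$ for which $\B(y_I,2R_I)$ contains $x$ or $y$. Only these cells contribute to $\Gamma_{xy}g$, and each of them contains both points. By Leibniz's rule, $D^k(\phi_Iw_I)-\phi_ID^kw_I$ involves only derivatives of $w_I$ of order less than $k$. By \eqref{eq.der}, it is therefore Lipschitz on $U_I$ with constant $C\eta'R_I^{\alpha-1}$. Also $|\phi_I(x)-\phi_I(y)|\,|D^kw_I(y)|\le C\eta'\ell R_I^{\alpha-1}$. Consequently,
\[
\big|\Gamma_{xy}(\phi_Iw_I)-\phi_I(x)\Gamma_{xy}w_I\big|\le C\eta'\ell R_I^{\alpha-1}.
\]
Together with $[\wh f]\le1$ and \eqref{eq.comp}, this gives
\[
|\Gamma_{xy}g|\le\ell^\alpha-\frac\ell\Delta\sum_{I\in\mathcal I}\omega_IR_I^{\alpha-1}\Big(\frac\delta{12}\phi_I(x)-C\eta'\Big).
\]
By (C1), $\phi_{I_0}(x)=1$ for some $I_0$, and all cells in $\mathcal I$ are adjacent to $U_{I_0}$. The last sum is thus at least $\omega_{I_0}R_{I_0}^{\alpha-1}(\delta/12-2A\Delta C\eta')$, which is non-negative for small $\eta$. This proves the claim.

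\smallskip
Since $\mH(1)$ is convex, the first-order condition for $\wh f$ gives $\sum_i(\eps_i-u(X_i))(g-\wh f)(X_i)\le0$. Equivalently,
\[
\sum_I\omega_I\sum_i\phi_I(X_i)u(X_i)w_I(X_i)\le\sum_I\omega_I\,\xi_I(w_I).
\]
On $U_I$ we have $uw_I=u^2-u(F_I-f_*)\ge\frac12u^2-\frac12\tau^2R_I^{2\beta}$, and \eqref{eq.basic} follows.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th.upper} and Theorem \ref{th.high}$(i)$}

Fix $x_0\in\Omega$ and $z_0\ge1$, and put $t_0:=t_{z_0,\rho}(x_0)$. We show that, with probability at least $1-e^{-z_0}$,
\begin{equation}\label{eq.goal}
|u(x)|\le C(t_0+|x-x_0|)^\beta\qquad\text{for all }x\in\Omega .
\end{equation}
This is trivial if $t_0=1$. So let $t_0<1$, in which case
\begin{equation}\label{eq.t0}
(t_0/2)^\rho\mu\{\B(x_0,t_0/2)\}\le z_0\le t_0^\rho\,\mu\{\B(x_0,t_0)\}.
\end{equation}
Put $A:=10\cdot2^\rho\Delta$, take $\eta$ from Lemma \ref{lem.glue}, and set $R_0:=(2/\eta)^{1/\beta}$. Later we choose a small constant $\tau$, and after it a large constant $K$.

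\medskip\noindent\textbf{Step 1: a family of envelopes.} Let $b:=1\vee(2(1+10R_0)/\rho)$, and define
\[
W(s):=b+\log(1+s/t_0)+s,\qquad\Phi(x,r):=\frac{r^\rho\mu\{\B(x,r)\}}{W(|x-x_0|+r)},\qquad0<r\le10R_0 .
\]
The growth of $W$ will pay for a union bound over cells far from $x_0$. The function $W$ is positive, increasing and concave, so $W(\lambda s)\le\lambda W(s)$ for $\lambda\ge1$. Moreover,
\begin{equation}\label{eq.W}
W'(s)/W(s)\le\rho/(2r)\qquad\text{if }s\ge r\text{ and }0<r\le10R_0 .
\end{equation}
Hence $r^{-\rho/2}\Phi(x,r)$ is non-decreasing in $r$.

We also have $\Phi(y,r-|x-y|)\le\Phi(x,r)$ when $|x-y|<r$. To see this, move the centre from $x$ to $y$ at unit speed while decreasing the radius $r'$ at unit speed. The balls decrease. The argument of $W$ stays at least $r'$ and changes at speed at most $2$. By \eqref{eq.W}, the derivative of $\log(r'^{\,\rho}/W)$ along this path is at most $-\rho/r'+\rho/r'=0$.

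For $z\ge z_0$ put
\[
R_z(x):=\tfrac1{10}\sup\{r\le10R_0:\Phi(x,r)\le z\}.
\]
By the preceding two properties of $\Phi$, this function is $\frac1{10}$-Lipschitz and satisfies $R_z\le R_{2z}\le4^{1/\rho}R_z$. It is bounded away from zero, and it equals $R_0$ everywhere for large $z$, because $\mu$ is finite. Since $\Phi(x_0,t_0)\ge z_0/(b+2)$ by \eqref{eq.t0},
\begin{equation}\label{eq.Rx0}
R_z(x_0)\le C(z/z_0)^{2/\rho}\,t_0 .
\end{equation}
Let $\mathsf H(z)$ be the statement that $|u|\le\eta R_z^\beta$ on $\Omega$. It holds for large $z$, since $\eta R_0^\beta=2$. By \eqref{eq.Rx0} and the Lipschitz property, $\mathsf H(Kz_0)$ implies \eqref{eq.goal}. We will show that $\mathsf H(z)$ implies $\mathsf H(z/2)$ with high probability.

\medskip\noindent\textbf{Step 2: the cells at level $z$.} Let $z\ge2z_0$ and let $(U_I)$ be the cells of $R_z$, which are deterministic. Put
\[
W_I:=W(|y_I-x_0|+3R_I),\qquad M_I:=zW_IR_I^{-\rho},\qquad E_I:=R_I^{2\beta}M_I .
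\]
As $\Phi(y_I,3R_I)\le z$, we have $\mu(U_I)\le M_I$. For adjacent cells, $|y_{I'}-x_0|+3R_{I'}\le|y_I-x_0|+15R_I$. Therefore
\begin{equation}\label{eq.adj}
W_{I'}\le5W_I,\qquad E_{I'}\le5\cdot2^\rho E_I .
\end{equation}
We also need the bound
\begin{equation}\label{eq.count}
\#\{I:W_I\le w\}\le e^{Cw}\qquad(w\ge1).
\end{equation}
For such $I$, the ball $\B(y_I,3R_I)$ lies in $\B(x_0,s)$, where $s:=(t_0e^w)\wedge w$. For $r\le t_0$, Lemma \ref{lem.growth} and \eqref{eq.t0} give
\[
\Phi(y_I,r)\le r^\rho\mu\{\B(x_0,s+t_0)\}\le e^{Cw}(r/t_0)^\rho z_0 .
\]
Thus $R_I\ge t_0e^{-C'w}$. The balls $\B(y_I,R_I/4)$ are disjoint, so a comparison of volumes proves \eqref{eq.count}.

\medskip\noindent\textbf{Step 3: a large error occupies a ball of large mass.} Suppose that $\mathsf H(z)$ holds and $\mathsf H(z/2)$ fails. Choose $x_1$ with $|u(x_1)|>\eta R_{z/2}(x_1)^\beta$, and choose $I_1$ with $x_1\in\B(y_{I_1},\frac23R_{I_1})$. Since $|u|\le2$, the radius $T:=10R_{z/2}(x_1)$ is less than $10R_0$. By right-continuity, $\Phi(x_1,T)\ge z/2$. Moreover $T\asymp R_{I_1}$, and hence $W(|x_1-x_0|+T)\asymp W_{I_1}$. It follows that
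\[
\mu\{\B(x_1,T)\}\ge cM_{I_1},\qquad|u(x_1)|\ge2c_1R_{I_1}^\beta
\]
for constants $c,c_1>0$.

The bound \eqref{eq.der} for $u$ uses only $\mathsf H(z)$. With $[u]\le2$, it gives
\[
|u(x)-u(x_1)|\le CR_{I_1}^\beta\big(|x-x_1|/R_{I_1}\big)^{\beta\wedge1}\qquad(x\in U_{I_1}).
\]
So there is a constant $h\le1/6$ such that $|u|\ge c_1R_{I_1}^\beta$ and $\phi_{I_1}=1$ on $\Omega\cap\B(x_1,2hR_{I_1})$.

For every cell, fix a deterministic cover $\mathcal B_I$ of $U_I$ by at most $C$ balls of radius $hR_I$ centred in $U_I$. Let $B\in\mathcal B_{I_1}$ contain $x_1$. By Lemma \ref{lem.growth}, for a constant $c_2>0$,
\begin{equation}\label{eq.ball}
\mu(B)\ge c_2M_{I_1},\qquad\phi_{I_1}u^2\ge c_1^2R_{I_1}^{2\beta}\ \text{ on }B\cap\Omega .
\end{equation}
The constants $h,c_1,c_2$ do not involve $\tau$. We now fix $\tau\le\eta\wedge(\delta R_0^{-\beta})$ such that $16\tau^2<c_1^2c_2$.

\medskip\noindent\textbf{Step 4: the good event.} Let $\mathcal G_z$ be the event that, for every cell,
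\begin{enumerate}
\item[(G1)] $N_I\le2M_I$;
\item[(G2)] each $B\in\mathcal B_I$ with $\mu(B)\ge c_2M_I$ contains at least $c_2M_I/2$ design points;
\item[(G3)] $R_I^\beta S_I\le\tau^2E_I$, where $S_I$ is given by Lemma \ref{lem.comp}.
\end{enumerate}
For a given cell, Chernoff's bounds show that (G1) or (G2) fails with probability at most $Ce^{-cM_I}$. Condition on a design satisfying (G1). We have
\[
R_I^\beta M_I^{1-\beta/\rho}=(zW_I)^{-\beta/\rho}E_I,\qquad R_I^\beta\sqrt{M_I\zeta}=\sqrt{E_I\zeta}\quad(\zeta>0).
\]
So, once $z$ exceeds a constant, Lemma \ref{lem.comp} shows that (G3) fails with probability at most $e^{-cE_I}$. Since $R_I\le R_0$ and $\rho\ge2\beta$, both $M_I$ and $E_I$ are at least $czW_I$. By \eqref{eq.count}, for all $z$ above a constant,
\[
\PP(\mathcal G_z^c)\le C\sum_Ie^{-czW_I}\le C\sum_{w=1}^\infty e^{C(w+1)-czw}\le e^{-c'z}.
\]
Choose $K$ so large that the events $\mathcal G_z$ with $z=2^iKz_0$, $i\ge1$, all hold with probability at least $1-e^{-z_0}$.

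\medskip\noindent\textbf{Step 5: descent.} Work on $\mathcal G_z$, and suppose that $\mathsf H(z)$ holds while $\mathsf H(z/2)$ fails. Take $I_1$ from Step 3. Put $\omega_I:=A^{-\operatorname{dist}(I,I_1)}$, with distances taken in the adjacency graph. At most $\Delta^j$ cells are at distance $j$ from $I_1$. By \eqref{eq.adj} and the choice of $A$,
\[
\sum_I\omega_IE_I\le2E_{I_1}.
\]
On $U_I$ we have $|u|\le\eta(1.3R_I)^\beta\le R_I^\beta$. The competitors of Lemma \ref{lem.comp} therefore satisfy $\xi_I(\wh f-F_I)\le\tau^2E_I$. Apply Lemma \ref{lem.glue}, and bound the left-hand side of \eqref{eq.basic} from below by \eqref{eq.ball} and (G2). This gives
\[
\tfrac12c_1^2c_2E_{I_1}\le\sum_I\omega_I\big(2\tau^2E_I+2\tau^2E_I\big)\le8\tau^2E_{I_1},
\]
which contradicts the choice of $\tau$. So $\mathsf H(z)$ implies $\mathsf H(z/2)$ on $\mathcal G_z$. Descending from a large value of $z=2^iKz_0$, we obtain $\mathsf H(Kz_0)$ and hence \eqref{eq.goal}.

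\medskip\noindent\textbf{Conclusion.} For the derivatives, apply Lemma \ref{lem.interp} on $\Omega\cap\B(x,\ell)$ with $\ell=1\wedge(t_0+|x-x_0|)$. On this set $|u|\le C\ell^\beta$, by \eqref{eq.goal} and $|u|\le2$.

Taking $x=x_0$ in \eqref{eq.goal} gives $\PP\{|u(x)|>Cz^{\beta/\rho}t_{1,\rho}(x)^\beta\}\le e^{-z}$ for all $z\ge1$. Integration in $z$ yields $\E[u(x)^2]\le Ct_{1,\rho}(x)^{2\beta}$.

Finally, $t_{1,\rho}\le t^{2\beta/\rho}$. Indeed, if $t(x)<1$ and $r>t(x)^{2\beta/\rho}\ge t(x)$, then $r^\rho\mu\{\B(x,r)\}>1$. The last display of Theorem \ref{th.high}$(i)$ now follows from Jensen's inequality.\qed

\subsection{Proof of Corollary \ref{cor.uniform}}

Where $t_z(x)=1$, the claim follows from Lemma \ref{lem.interp}. To every other $x$ attach the ball $\B(x,t_z(x))$, whose $\mu$-mass is at least $1$. Select $x_1,x_2,\dots$ successively. At each stage, among the points whose balls are disjoint from those already selected, take one at which $t_z$ is at most twice its infimum over these points. The procedure stops after at most $n+m$ steps.

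Given $x$ with $t_z(x)<1$, let $x_i$ be the first selected point whose ball meets that of $x$. Then $t_z(x_i)\le2t_z(x)$, so $t_z(x_i)+|x-x_i|\le5t_z(x)$. Apply Theorem \ref{th.upper} at each $x_i$ and take a union bound.\qed

\subsection{Proof of Proposition \ref{prop.lower}}

Take the cells of $R=t/10$. By (C2), they can be split into $\Delta$ families of pairwise disjoint cells. By (C1) and (C2), there is then a finite family $\mathcal I$ of disjoint cells with
\[
\sum_{I\in\mathcal I}R_I^{2\beta}\,\Pi\{\B(y_I,R_I)\}\ge c\int t^{2\beta}\,d\Pi .
\]
For $s\in\{-1,1\}^{\mathcal I}$ put $f_s:=a\sum_{I\in\mathcal I}s_IR_I^\beta\phi_I$. We have $[R_I^\beta\phi_I]\le C$, and at most two terms contribute to any increment. So $f_s\in\mH(1-\delta)$ for a small constant $a$.

Since $3R_I<t(y_I)$, changing the sign $s_I$ changes the law of the data by a Kullback--Leibler divergence of at most $2a^2R_I^{2\beta}\mu(U_I)/\sigma^2\le2a^2/\sigma^2$. It changes $f_s$ by $2aR_I^\beta$ on $\Omega\cap\B(y_I,R_I)$. Give $s$ the uniform prior, and apply the two-point testing bound to the loss on each of these disjoint sets. This is Assouad's lemma \cite[Section 2.7]{Tsy}, and it bounds the risk from below by a constant times the sum above.\qed

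\subsection{Proof of Theorem \ref{th.high}$(ii)$}\label{app.high}

Here and in Appendix \ref{app.4}, write $\eps(g):=\sum_{i\le n}\eps_ig(X_i)$ and $\|g\|_n^2:=n^{-1}\sum_{i\le n}g(X_i)^2$. We use two classical facts. First, on a cube, the unit balls of the H\"older space of order $\beta$ and of the Sobolev space $W^{\beta,p}$ with $p\beta>d$ have uniform entropy $\log N(r)\le Cr^{-d/\beta}$ \cite{BS,vdG}. Second, if $\mathcal F\ni0$ has $\|\cdot\|_n$-radius at most $s$, Dudley's inequality gives, conditionally on the design,
\begin{equation}\label{eq.dudley}
\E\sup_{g\in\mathcal F}\eps(g)\le C\inf_{0\le r_0\le s}\Big(nr_0+\sqrt n\int_{r_0}^{s}\sqrt{1+\log N(r)}\,dr\Big).
\end{equation}

Let $\psi$ be a $1$-periodic function with $\psi^{(\beta)}(x)=\operatorname{sign}\sin(2\pi x)$ almost everywhere. Put $d':=1$ if $\beta=1$, and $d':=d$ otherwise. With a large constant $K$, define
\[
H:=\lceil Kn^{1/(2d)}\rceil^{-1},\qquad f_0(x):=H^\beta\sum_{i\le d'}\psi(x_i/H),\qquad f_*:=(1-\delta)f_0 .
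\]
Then $f_0\in\mH(1)$. Every $f\in\mH(1)$ satisfies $|D^\beta f|^2\le d'$ almost everywhere, and equality holds for $f_0$. For $v:=\wh f-f_0$, it follows that
\[
\|D^\beta v\|_2^2\le-2\langle D^\beta f_0,D^\beta v\rangle .
\]
Given $\zeta>0$, approximate $D^\beta f_0$ within $\zeta$ in $L^1$ by $\Psi(\cdot/H)$. Here $\Psi$ is a smooth periodic array that does not depend on $H$ and vanishes near the boundary of the unit cube. Integration by parts gives
\[
\|D^\beta v\|_2^2\le C\zeta+C_\zeta H^{-\beta}\|v\|_2 .
\]
On the event $\mathcal A$ that $\|\wh f-f_*\|_2\le\delta H^\beta$, we have $\|v\|_2\le C\delta H^\beta$. Both $v$ and $D^\beta v$ are uniformly bounded. Hence, for every $\eta>0$, there is $\delta>0$, independent of $H$, such that $\|v\|_{W^{\beta,2d}}\le\eta$ on $\mathcal A$.

Since $d>2\beta$, inequality \eqref{eq.dudley} with $r_0=n^{-\beta/d}$ bounds the expected supremum of $\eps$ over the unit ball of $W^{\beta,2d}$ by $Cn^{1-\beta/d}$. Also $\eps(f_0)=O_{\PP}(\sqrt n)$. So, outside an event of probability $1/4+o(1)$, the event $\mathcal A$ implies
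\begin{equation}\label{eq.up}
\eps(\wh f)\le C\eta\,n^{1-\beta/d}.
\end{equation}

Next, divide $\Omega$ into cubes of side $s=\lceil n^{1/d}\rceil^{-1}$. In each cube place a rescaled copy $b_j$ of a fixed smooth bump, with height $as^\beta$. For a small constant $a$, the function $g:=\sum_j\operatorname{sign}(\eps(b_j))\,b_j$ lies in $\mH(1)$. With probability tending to one, a fixed fraction of the bumps have a design point at which they exceed half their height. Given the design, the $\eps(b_j)$ are independent Gaussians. Thus $\eps(g)=\sum_j|\eps(b_j)|\ge c_0n^{1-\beta/d}$ with probability tending to one. Comparing the residual sums of squares of $\wh f$ and $g$ gives
\[
\eps(\wh f)\ge\eps(g)-\tfrac n2\|g-f_*\|_n^2\ge c_0n^{1-\beta/d}-CnH^{2\beta}\ge\tfrac12c_0n^{1-\beta/d}
\]
for $K$ large. This contradicts \eqref{eq.up} if $\eta$ is small. Hence $\PP(\mathcal A)\le1/4+o(1)$, and $H^\beta\asymp n^{-\beta/(2d)}$ completes the proof.\qed

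\section{Proof for the example}

In Example \ref{ex.transfer}, the local mass condition gives $\mu\{\B(x,r)\}\asymp(np(x)+mq(x))r^d$ for $r\le1$. So \eqref{LD} holds and $t^{2\beta}\asymp1\wedge(np+mq)^{-r_\beta}$. The first claim is then Corollary \ref{cor.opt}. For the second, note that
\[
1\wedge(np+mq)^{-r_\beta}\le(np+mq)^{-\gamma a-s(1-a)}\le(np)^{-\gamma a}(mq)^{-s(1-a)},
\]
and apply H\"older's inequality.\qed

\section{Proofs for Section \ref{sec.4}}\label{app.4}

For a function $v$ on $[0,1]$, put $\Lambda(v):=2\eps(v)-n\|v\|_n^2$. This is the decrease of the source residual sum of squares when $f_*$ is replaced by $f_*+v$.

Both proofs use the following construction. Suppose that the univariate design density is bounded above and below on $[1/2,1]$. Let $h=n^{-1/(2\beta+1)}$. Place $\asymp1/h$ disjoint non-positive smooth bumps $b_j$ in $[1/2,1]$, each of width $h$ and depth $a_0h^\beta$, where $a_0$ is a small constant. With probability tending to one, $s_j:=n\|b_j\|_n^2\asymp1$ for all $j$. Given the design, the $\Lambda(b_j)$ are independent with laws $\mathcal N(-s_j,4s_j)$. Let $g$ be the sum of the bumps with $\Lambda(b_j)>0$. Then $g\le0$, $[g]\le Ca_0$, and, with probability tending to one,
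\begin{equation}\label{eq.gain}
\Lambda(g)\ge c_0\,n^{1/(2\beta+1)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.slack}]
We first check that $f:=f_*+g\in\mH(1)$. Let $x<y$. Since $f_*$ increases, $f(x)-f(y)\le[g](y-x)^\beta$. If $x<1/2$, then $f(y)-f(x)\le y^\beta-x^\beta\le(y-x)^\beta$. If $x\ge1/2$, then $y^\beta-x^\beta\le\beta(y-x)^\beta$. So it suffices to take $a_0$ small enough that $[g]\le1-\beta$ and $\|g\|_\infty\le1/2$. It follows that $\Lambda(u)\ge\Lambda(g)$.

Suppose that $u(0)\le n^{-b}$. Then $u\le n^{-b}$ on $[0,1]$, because $\wh f(x)\le\wh f(0)+x^\beta$. In particular $\sup\wh f<1$, so a small positive constant may be added to $\wh f$. The first-order condition gives $\sum_iu(X_i)\ge\sum_i\eps_i$. Since $b<1/2$, outside an event of vanishing probability,
\[
n^{-1}\sum_i|u(X_i)|\le3n^{-b}.
\]
Let $M=\|u\|_\infty$. Then $|u|\ge M/2$ on an interval of length $cM^{1/\beta}$. With probability tending to one, every subinterval of length $\ell\ge n^{-1/2}$ contains at least $an\ell/2$ design points. Hence $M\le Cn^{-b\beta/(\beta+1)}$, and
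\[
\|u\|_n^2\le s^2:=Cn^{-b(2\beta+1)/(\beta+1)}=o\big(n^{-2\beta/(2\beta+1)}\big),
\]
where we used $b>b_0$. By \eqref{eq.dudley}, the supremum of $\eps$ over $\{v\in\mH(2):\|v\|_n\le s\}$ is $O_{\PP}(\sqrt n\,s^{1-1/(2\beta)})=o_{\PP}(n^{1/(2\beta+1)})$. As $\Lambda(u)\le2\eps(u)$, this contradicts \eqref{eq.gain} outside an event of vanishing probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.doubling}]
Put $v:=\wh f(\cdot,0)$ and $w:=\partial_2\wh f(\cdot,0)$. The function $f_*$ vanishes on the source segment. Compare $\wh f$ with $(x_1,x_2)\mapsto g(x_1)$, which lies in $\mH(1)$. The target sample contributes $O_{\PP}(m)$ to either residual sum of squares. By \eqref{eq.gain},
\begin{equation}\label{eq.gain2}
\Lambda(v)\ge\tfrac12c_0n^{1/5}
\end{equation}
with probability tending to one. The constant $c_0$ does not depend on $\delta$.

Let $\delta<1/3$. By Lemma \ref{lem.interp}, there is $c=c(\delta)>0$ such that $\|u\|_{L^2(\Q)}<c$ implies $\|u\|_\infty\vee\|Du\|_\infty\le\delta$. In that case $\|v\|_\infty\le\delta$ and $w(1)-w(0)\ge1-3\delta$. The gradient of $\wh f$ is $1$-Lipschitz along the segment, so $(v'')^2+(w')^2\le1$ almost everywhere. Therefore
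\[
\int_0^1(v'')^2\le1-(1-3\delta)^2\le6\delta ,
\]
and $v$ lies in the ball $\mathcal V$ of $W^{2,2}$ of radius $C\sqrt\delta$.

By \eqref{eq.dudley}, the expected supremum of $\eps$ over the functions in $\mathcal V$ with $\|\cdot\|_n\le s$ is at most $C\sqrt n\,\delta^{1/8}s^{3/4}$. Take $s=\delta^{1/10}n^{-2/5}$, for which this bound equals $Cns^2$. Since $\mathcal V$ is convex and contains $0$, Markov's inequality shows that, with probability at least $3/4$, every $f\in\mathcal V$ satisfies $\eps(f)\le Cns\,(s\vee\|f\|_n)$. On this event,
\[
\sup_{\mathcal V}\Lambda\le Cns^2=C(\delta n)^{1/5}.
\]
For small $\delta$, this is incompatible with \eqref{eq.gain2}. Hence $\PP\{\|u\|_{L^2(\Q)}<c\}\le1/4+o(1)$.
\end{proof}

\end{document}
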